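\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vk}{\varkappa}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Continuum limit for FPU at optimal regularity]{Continuum limit for the Fermi--Pasta--Ulam lattice at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

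\begin{document}

\begin{abstract}
We consider the infinite Fermi--Pasta--Ulam lattice with a general, non-integrable potential, in the long-wave scaling with mesh size $h>0$. We prove that if the initial data converge in $H^{-1}(\R)$ as $h\to0$, then the solutions converge strongly in $H^{-1}(\R)$, on arbitrary time intervals, to two counter-propagating solutions of the KdV equation. The data may be large and are not filtered. The result fails in $H^s$ for every $s<-1$. The limit was previously known for short times when $s>-\frac34$, and for all times when $s\ge0$. To obtain these results, we show that the $H^{-1}$ conservation laws of the Toda lattice are almost conserved by every such lattice, using a discrete Miura map, dispersive estimates and a normal form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Chains of particles and molecules are often studied through a dispersive PDE that appears when the mesh size tends to zero. A basic question is whether this continuum limit holds for all the data for which the PDE is well posed.

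Two methods have been developed to address it. The first relies on estimates for the linear lattice flow that are uniform in the mesh size. For discrete Schr\"odinger equations, the weak limit of Kirkpatrick, Lenzmann and Staffilani \cite{KLS} was made strong by Hong and Yang \cite{HY}. Grande \cite{G} then brought in the smoothing and maximal estimates of Kenig, Ponce and Vega \cite{KPV} to treat a filtered model with a loss of derivatives, as a test case for more general dispersive equations. The second method uses the conservation laws of an integrable lattice \cite{HKV,KOVW,KL1}. It gives control for all times but, as noted in \cite{G}, most lattices are not integrable.

The classical example of a continuum limit with a derivative nonlinearity is the Fermi--Pasta--Ulam (FPU) lattice
\begin{equation}\label{FPU}
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=V'(r_j)-V'(r_{j-1}),\qquad j\in\Z .
\end{equation}
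Here $r_j$ is the stretch of a bond and $p_j$ is a momentum. We assume throughout that
\[
V\in C^5,\qquad V(0)=V'(0)=0,\qquad V''(0)=V'''(0)=1 .
\]
Any $C^5$ potential with $V''(0)>0$ and $V'''(0)\ne0$ at an equilibrium can be brought to this form. We write $u=(r,p)$. The energy $\sum_j\frac12p_j^2+V(r_j)$ is conserved, so solutions that are small in $\ell^2$ are global and satisfy $\norm{u(t)}_{\ell^2}\le2\norm{u(0)}_{\ell^2}$. The choice $V(r)=e^r-1-r$ gives the integrable Toda lattice.

Since Zabusky and Kruskal \cite{ZK}, long waves in \eqref{FPU} have been described by the KdV equation
\begin{equation}\label{KdV}
\partial_\tau q=-q'''+6qq' .
\end{equation}
Killip and Vi\c{s}an \cite{KV} proved that the flow of \eqref{KdV} on Schwartz space extends to a jointly continuous map $\Phi:\R\times H^{-1}(\R)\to H^{-1}(\R)$. Molinet \cite{M} showed that it has no continuous extension to $H^s(\R)$ if $s<-1$.

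The continuum limit was justified for smooth data by Schneider and Wayne \cite{SW}, and for short times in $H^s$, $s>\frac34$, by Hong, Kwak and Yang \cite{HKY}. The best results so far are due to Koch and Liu \cite{KL2}. They prove it for short times when $s>-\frac34$, and for all times when the data are bounded in $L^2$; see also Hong and Jang \cite{HJ}. Below $s=-\frac34$ the KdV flow is not uniformly continuous \cite{CCT}, so iteration arguments cannot succeed. Koch and Liu raise the question of the range $-1\le s<-\frac34$, and suggest that one may have to restrict to the Toda lattice there.

The goal of this paper is to answer this question for general $V$, at the endpoint $s=-1$, and for all times. We do so by combining the two methods above.

\subsection{Statement of results}

We identify a sequence $f$ with the rescaled step function
\[
\Ih f(x)=h^{-2}f_j\qquad\text{for }x\in[hj,h(j+1)).
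\]
The relevant lattice times are $t\sim h^{-3}$. Our first result is an $H^{-1}$ bound and a smoothing estimate on this time scale.

\begin{thm}[Uniform bounds]\label{thm:bounds}
There is $\delta>0$, depending only on $V$, with the following property. Let $\sqrt h\le\eta\le\delta$, and let $u$ solve \eqref{FPU} with
\[
\norm{\Ih u(0)}_{H^{-1}}\le\delta,\qquad h\norm{\Ih u(0)}_{L^2}\le\eta .
\]
Then for $0<T\le\delta\eta^{-1/4}$,
\begin{gather}
\sup_{|t|\le T/h^3}\norm{\Ih u(t)}_{H^{-1}}^2\lesssim\norm{\Ih u(0)}_{H^{-1}}^2+\eta^{1/4}(1+T),\label{apriori}\\
\int_{|t|\le T/h^3}\sum_j\frac{r_j^2+p_j^2}{1+h^2(j\mp t)^2}\,dt\lesssim1+T.\label{smoothing}
\end{gather}
\end{thm}

We will see that convergence of the data in $H^{-1}$ forces $h\norm{\Ih u(0)}_{L^2}\to0$, and that scaling makes the $H^{-1}$ norm small. To state the limit, define the two profiles
\begin{equation}\label{profiles}
q_h^\pm(\tau,x)=\Ih\big(\pm p(t)-r(t)\big)(x\pm ht),\qquad t=24h^{-3}\tau .
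\end{equation}

\begin{thm}[Continuum limit]\label{thm:main}
Let $q_0^\pm\in H^{-1}(\R)$ be real valued. Consider solutions of \eqref{FPU} with data in $\ell^2$, indexed by $h$, such that $q_h^\pm(0)\to q_0^\pm$ in $H^{-1}(\R)$ as $h\to0$. Then these solutions are global for small $h$, and for every $T>0$,
\[
\lim_{h\to0}\ \sup_{|\tau|\le T}\norm{q_h^\pm(\tau)-\Phi_{\pm\tau}q_0^\pm}_{H^{-1}(\R)}=0 .
\]
\end{thm}

Together with Molinet's construction, this shows that the exponent $-1$ is optimal.

\begin{prop}\label{prop:sharp}
Let $s<-1$. There are $f\in C_c^\infty(\R)$, $h_n\to0$ and solutions of \eqref{FPU} with $q^+_{h_n}(0)\to f$ and $q^-_{h_n}(0)\to0$ in $H^s(\R)$, such that $q^+_{h_n}$ does not converge to $\Phi_\tau f$ in $\mathcal D'((0,T)\times\R)$ for any $T>0$.
\end{prop}

\begin{rk}\label{rk:data}
Every pair $q_0^\pm$ arises in Theorem \ref{thm:main}. One may take $\pm p_j(0)-r_j(0)=h\langle q_0^\pm,(1-|x/h-j|)_+\rangle$. This discretization, followed by $\Ih$, is uniformly bounded on $H^{-1}$ and converges on smooth functions. One may also replace $\Ih$ by linear or band-limited interpolation, since these differ from $\Ih u$ by $O(h\norm{\Ih u}_{L^2})$ in $H^{-1}$.
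\end{rk}

\begin{rk}
The proof uses compactness and, unlike \cite{KL2,HJ}, gives no rate of convergence. Even for the Toda lattice, the limit in $H^{-1}$ appears to be new.
\end{rk}

\begin{rk}
Let us describe the proof and its sources. We regard \eqref{FPU} as a perturbation of the Toda lattice. This point of view is classical, and was used in \cite{GMMP} to build adiabatic invariants in thermal equilibrium. We apply the known maps between the Toda, Volterra and modified Volterra lattices \cite{KvM,GHSZ,Go}, on a background chosen to imitate the Miura map used by Buckmaster and Koch \cite{BK}. This produces an $H^{-1}$ functional that the Toda flow conserves.

The main point is to bound its increment under \eqref{FPU}. As in the short-time method \cite{IKT}, we cut time into intervals on which the solution is close to a free wave. Here they have length $h^{-2}$. There are $h^{-1}$ of them, and absolute values lose a full factor $h^{-1}$. We recover it by writing the leading terms as total derivatives plus products of two null forms, in the spirit of the correction terms of \cite{CKSTT}. Finally we identify the limit through its diagonal Green's function, following \cite{KV}.
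\end{rk}

\subsection{Outline}

Section 2 contains the estimates for the linear lattice and the analysis of its resonances. In Section 3 we introduce the Miura variables and prove Theorem \ref{thm:bounds}. In Section 4 we prove Theorem \ref{thm:main} and Proposition \ref{prop:sharp}.

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $V$. In Section 4, constants may also depend on $T$, on a fixed test function and on a fixed spectral parameter. For sequences, $\norm f$ is the $\ell^2$ norm, and
\[
\nabla f_j=f_{j+1}-f_j,\qquad (Df)_n=f_{n+1}-f_{n-1},\qquad \hat f(\theta)=\sum_jf_je^{-ij\theta}.
\]
Dots are derivatives in $t$ and primes are derivatives in $x$. The norm of $H^{-1}_\kappa(\R)$ is $\norm{(\kappa^2-\partial_x^2)^{-1/2}q}_{L^2}$, and $\T=\R/2\pi\Z$.

\section{The linear equation}

\subsection{Definitions on the lattice}

For $0<a\le1$ let
\[
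\norm f_{-1,a}^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat f(\theta)|^2}{a^2+\theta^2}\,d\theta .
\]
Then $\norm f\lesssim\norm f_{-1,a}\lesssim a^{-1/2}\norm f_{\ell^1}$. Since $\widehat{\Ih f}(k)=h^{-1}\hat f(hk)(1-e^{-ihk})/(ihk)$, we have
\begin{equation}\label{norms}
\norm{\Ih f}_{H^{-1}_\kappa}^2\sim h^{-1}\norm f_{-1,\kappa h}^2\quad(\kappa h\le1),\qquad\norm{\Ih f}_{L^2}^2=h^{-3}\norm f^2 .
\end{equation}
We will also use the Sobolev inequality $\norm f_{\ell^\infty}^2\lesssim\norm f\norm{Df}$.

\subsection{Discrete linear equation}

The change of variables in Section 3 turns \eqref{FPU} into a perturbation of $\dot y=-Dy$, on a lattice with two sites per particle. The dispersion relation is $2\sin\theta$. Its inflection points $\theta=0$ and $\theta=\pi$ correspond to long waves moving right and left.

Fix a small $a>0$ and an interval $I=[t_0,t_1]$ with $|I|\le a^{-2}$. In this subsection $L^p=L^p(I\times\Z)$. Let $\phi$ be a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\lambda$ range over the powers of two in $[\lambda_0,1]$, where $\lambda_0\sim a^{2/3}$. Define $y_{\le\lambda}$ by the multiplier $\phi(\sin\theta/\lambda)$, and set $y_{\le\lambda}=0$ for $\lambda<\lambda_0$ and $y_\lambda=y_{\le\lambda}-y_{\le\lambda/2}$. We use the norms
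\[
\norm y_X=\norm{y(t_0)}+\norm{\dot y+Dy}_{L^1(I;\ell^2)},\qquad\norm y_Y=\sum_\lambda\lambda^{1/4}\norm{y_\lambda}_X .
\]
Note that $\norm{Dy}_X\lesssim\norm y_Y$. Let $P_R$ and $P_L$ be the multipliers $\phi(2\theta)$ and $\phi(2(\theta-\pi))$, periodized. Let $Q(f,g)$ be the bilinear operator with symbol $\cos\theta_1-\cos\theta_2$.

\begin{lem}\label{lem:linear}
Let $y^0,\dots,y^4$ be arbitrary spatial translates of $y$. Then
\begin{gather}
\norm y_{L^4}\lesssim a^{-1/3}\norm y_X,\qquad\norm y_{L^6}\lesssim a^{-1/9}\norm y_X,\label{l1}\\
\norm{y^1Dy^0}_{L^2}\lesssim a^{-1/2}\norm y_X\norm y_Y,\qquad\norm{y^1y^2Dy^0}_{L^2}\lesssim\norm y_X^2\norm y_Y,\label{l2}\\
\norm{y^1y^2y^3y^4Dy^0}_{L^1}\lesssim a^{-1/2}\norm y_X^4\norm y_Y .\label{l3}
\end{gather}
Moreover, for any $f,g$,
\begin{equation}\label{l4}
\norm{Q(f,g)}_{L^2}+\norm{P_Rf\cdot P_Lg}_{L^2}\lesssim\norm f_X\norm g_X .
\end{equation}
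\end{lem}

\begin{proof}
{\bf Step 1.} We first prove dyadic estimates for functions of $X$ norm one. By Duhamel's formula and Minkowski's inequality, we may assume that they are free waves.

For $\lambda>\lambda_0$, van der Corput's lemma bounds the localized kernel of the flow by $(\lambda|t|)^{-1/2}$. The $TT^*$ argument gives $\norm{f_\lambda}_{L^8\ell^4}\lesssim\lambda^{-1/8}$ and $\norm{f_\lambda}_{L^6}\lesssim\lambda^{-1/6}$. For $\lambda=\lambda_0$ the same bounds follow from Bernstein's inequality and $|I|\lesssim\lambda_0^{-3}$. Hence
\begin{equation}\label{str}
\norm{f_\lambda}_{L^4}\lesssim a^{-1/4}\lambda^{-1/8},\qquad\norm{f_\lambda}_{L^6}\lesssim\lambda^{-1/6},\qquad\norm{f_{\le\lambda}}_{L^\infty}\lesssim\lambda^{1/2}.
\end{equation}
Summing in $\lambda$ gives \eqref{l1}.

The map $(\theta_1,\theta_2)\mapsto(\theta_1+\theta_2,\sin\theta_1+\sin\theta_2)$ is almost everywhere two-to-one, with Jacobian $|\cos\theta_1-\cos\theta_2|$. By Plancherel's theorem, the bilinear operator with symbol $s$ maps pairs of free waves to $L^2$ with norm $\lesssim\sup|s|\,|\cos\theta_1-\cos\theta_2|^{-1/2}$. This proves \eqref{l4}, and also
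\begin{equation}\label{bil}
\norm{f_\lambda g_{\le\nu}}_{L^2}\lesssim\lambda^{-1}\qquad\text{for }\nu\le\lambda/16,
\end{equation}
since $|\cos\theta_1-\cos\theta_2|\gtrsim\lambda^2$ on the support. We use \eqref{bil} when some frequency is at most $\lambda/16$, and \eqref{str} otherwise. Since $\lambda^{-1}\lesssim a^{-1/2}\lambda^{-1/4}$, we obtain
\begin{equation}\label{prod}
\norm{f_\lambda g_{\le\lambda}}_{L^2}\lesssim a^{-1/2}\lambda^{-1/4},\qquad\norm{f_\lambda g_{\le\lambda}\tilde g_{\le\lambda}}_{L^2}\lesssim\lambda^{-1/2}.
\end{equation}

{\bf Step 2.} Decompose each product according to its highest frequency $\lambda$. The operator $D$ contributes at most a factor $\lambda$, so \eqref{l2} follows from \eqref{prod}.

For \eqref{l3}, let $\nu\le\lambda$ be the second highest frequency. If $\nu>\lambda/16$, the two estimates in \eqref{prod} give $\lambda\cdot\lambda^{-1/2}\cdot a^{-1/2}\lambda^{-1/4}$. If $\nu\le\lambda/16$, we apply \eqref{bil} to one pair, \eqref{prod} to the pair containing frequency $\nu$, and the $L^\infty$ bound to the last factor. This gives $\lambda\cdot\lambda^{-1}\cdot a^{-1/2}\nu^{-1/4}\cdot\nu^{1/2}$. In both cases the sum over $\nu$ is $\lesssim a^{-1/2}\lambda^{1/4}\norm{y_\lambda}_X\norm y_X^4$.
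\end{proof}

\subsection{Resonances}

For $k\in\{3,4\}$ and $\theta\in\T^k$, let $\Sigma=\sum_l\theta_l$ and $\Omega=\sum_l\sin\theta_l$. We call the points of $\{0,\pi\}^k$ \emph{corners}. A smooth function that vanishes at every corner is a combination of the $\sin\theta_l$ with smooth coefficients. The two symbols we will meet are
\[
s_3=\sin\theta_1\sin\theta_2\sin\theta_3,\qquad s_4=\sum_{i=1}^4(1+\cos\theta_i)\prod_{l\ne i}\sin\theta_l .
\]
For each of the three pairings $P=\{\{i,i'\},\{l,l'\}\}$ of four indices, let
\[
Q_P=(\cos\theta_i-\cos\theta_{i'})(\cos\theta_l-\cos\theta_{l'}).
\]

\begin{lem}\label{lem:symbol}
There are smooth functions $\alpha_k,\beta_k,\nu_P$ such that
\begin{align*}
s_3&=-2i\Omega\,\alpha_3+(1-e^{-2i\Sigma})\beta_3,\\
s_4&=-2i\Omega\,\alpha_4+(1-e^{-2i\Sigma})\beta_4+\sum_P\nu_PQ_P .
\end{align*}
The functions $\nu_P$ and $\beta_4-\alpha_4$ vanish at every corner. The function $\beta_3-\alpha_3$ vanishes at every corner other than $(\pi,\pi,\pi)$.
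\end{lem}

\begin{proof}
The function $1-e^{-2i\Sigma}$ vanishes simply on the tori $\{\Sigma=0\}$ and $\{\Sigma=\pi\}$, and nowhere else. It therefore suffices to find $\alpha_k$ and $\nu_P$ on these tori. We then extend them smoothly and obtain $\beta_k$ by division.

{\bf Step 1.} On $\{\Sigma=0\}$, choose real representatives with sum zero. Let $C=\prod\cos(\theta_l/2)$, and let $e_m$ be the elementary symmetric functions of $t_l=\tan(\theta_l/2)$. Then $s_k=2^kC^2e_3$. The polynomial $\Pi(z)=\prod(1+zt_l)$ satisfies $\Pi(i)=1/C$, so $e_1=e_3$. Thus
\[
\Omega=2\operatorname{Re}\big(\Pi'(i)/\Pi(i)\big)=2C(e_1-3e_3)=-4Ce_3 .
\]
We conclude that $s_k=-2^{k-2}C\,\Omega$ on $\{\Sigma=0\}$. This defines $\alpha_k$ there, and we take $\nu_P=0$ near this torus. For $k=3$, the shift $\theta_l\mapsto\theta_l+\pi$ also settles the case $\Sigma=\pi$.

{\bf Step 2.} Let $k=4$ and $\Sigma=\pi$. If all three $Q_P$ vanish, then three of the cosines coincide. Up to a permutation, $\theta$ is then $(\vartheta,\vartheta,-\vartheta,\pi-\vartheta)$ or $(\vartheta,\vartheta,\vartheta,\pi-3\vartheta)$. At these points $\Omega$ equals $2\sin\vartheta$ and $2\sin\vartheta\,(3-2\sin^2\vartheta)$. Hence the only common zeros of $\Omega$ and the $Q_P$ are corners.

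At such a corner we may assume that $\theta_1=\theta_2=\theta_3\ne\theta_4$. Use the displacements $x_1,x_2,x_3$ of these three angles as coordinates. Let $\mathfrak m$ be the maximal ideal in the ring of smooth germs, and let $\mathcal J$ be the ideal generated by $\Omega$ and the $Q_P$. Up to constants, the leading terms of these generators include
\[
x_1+x_2+x_3,\qquad x_1^2-x_2^2,\qquad x_1^2-x_3^2 .
\]
On the plane $x_1+x_2+x_3=0$ the two quadratic forms have no common factor, so their multiples by linear forms span all cubic forms. Therefore $\mathfrak m^3\subset\mathfrak m\mathcal J+\mathfrak m^4$, and Nakayama's lemma gives $\mathfrak m^3\subset\mathfrak m\mathcal J$. Since $s_4\in\mathfrak m^3$, a partition of unity yields $\alpha_4$ and $\nu_P$ on $\{\Sigma=\pi\}$, with $\nu_P=0$ at the corners.

{\bf Step 3.} The functions $s_k$ and $\nu_PQ_P$ have zero gradient at every corner. Differentiating the identities there gives $\beta_k=\alpha_k\cos\theta_l$ for every $l$. So $\alpha_k=\beta_k$ at the origin, and both vanish at corners with unequal coordinates. Finally, $\alpha_4(\pi,\pi,\pi,\pi)=0$ by Step 1.
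\end{proof}

\section{Uniform bounds for the discrete model}

Throughout this section $\delta_0$ is a small constant, and we consider times at which
\begin{equation}\label{H}
\norm{u(t)}_{-1,a}\le\delta_0\sqrt a,\qquad\norm{u(t)}\le2\eta\sqrt a,\qquad\text{where }\sqrt a\le\eta\le\delta_0 .
\end{equation}
We will later take $a=\kappa h$. We set $A=\cosh a$, and write the difference between the FPU and Toda forces as
\[
F_j=V'(r_j)-(e^{r_j}-1)=b\,r_j^3+O(r_j^4).
\]

\subsection{The Miura map}

Let $\bar c_n=e^{(-1)^na}$.

\begin{lem}
Under \eqref{H} there is a unique small $z\in\ell^2$, depending smoothly on $u$, such that $c_n=\bar c_ne^{z_n}$ satisfies
\begin{equation}\label{miura}
c_{2j}c_{2j+1}=e^{r_j},\qquad c_{2j-1}+c_{2j}=2A+p_j .
\end{equation}
If $z^-$ is the sequence associated with $(r,-p)$, then $\norm z+\norm{z^-}\sim\norm u_{-1,a}$.
\end{lem}

\begin{proof}
Let $E(x)=e^x-1-x$. Then \eqref{miura} says that $z_{2j+1}=r_j-z_{2j}$ and
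\begin{equation}\label{ric}
e^az_{2j}-e^{-a}z_{2j-2}=p_j-e^{-a}r_{j-1}-e^aE(z_{2j})-e^{-a}E(z_{2j-1}).
\end{equation}
The symbol on the left has size $a+|\theta|$. The last two terms are $O(a^{-1/2}\norm z^2)$ in the norm $\norm\cdot_{-1,a}$. The contraction principle gives $z$, with $\norm z\lesssim\norm u_{-1,a}$. Conversely, \eqref{ric} and its analogue for $z^-$ bound both sequences $\pm p_j-e^{-a}r_{j-1}$ in $\norm\cdot_{-1,a}$.
\end{proof}

We use the notation
\[
d_n=c_n-\bar c_n,\qquad\sigma_j=d_{2j}-d_{2j+1},\qquad\rho_j=c_{2j+1}/c_{2j},\qquad K_j=e^{-a|j|}.
\]
Since $\norm z\lesssim\sqrt a$, Cauchy--Schwarz gives $\prod_{i=j}^{k-1}\rho_i\lesssim K_{k-j}$. Each of the following recursions therefore has a unique bounded solution:
\begin{gather}
c_{2j}\gamma_j-c_{2j+1}\gamma_{j+1}=2\sinh a,\label{gam}\\
\zeta_{j+1}=\rho_j\zeta_j-(1-\rho_j)F_j,\notag\\
c_{2j}\omega_j-c_{2j+1}\omega_{j+1}=-\xi_j(c_{2j}\gamma_j+c_{2j+1}\gamma_{j+1}),\qquad\text{where }\xi_j:=\frac{\zeta_j+F_j}{c_{2j}} .\notag
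\end{gather}
The sequence $\gamma$ is a normalized diagonal Green's function. We have $|\gamma|\lesssim1$ and
\begin{equation}\label{ker}
|\gamma-1|\lesssim K*|\sigma|,\qquad|\zeta|\lesssim K*\big((a+|\sigma|)|F|\big),\qquad|\omega|\lesssim K*|\xi| .
\end{equation}
Young's inequality gives $\norm\zeta\lesssim(1+a^{-1/2}\norm\sigma)\norm F$, so $\norm\xi\lesssim\norm F$.

\begin{lem}
Along solutions of \eqref{FPU},
\begin{align}
\dot z_n&=d_{n+1}-d_{n-1}+(-1)^n\xi_{\lfloor n/2\rfloor},\label{e1}\\
\sigma_j\xi_j&=F_j\nabla\gamma_j-\nabla[(1-\gamma)\zeta]_j,\label{e2}\\
\dot\gamma_j&=c_{2j-1}\gamma_j-c_{2j+1}\gamma_{j+1}+\omega_j,\label{e3}\\
\dot\gamma_j+\dot\gamma_{j+1}&=-\nabla[(2A+p)\gamma]_j+\omega_j+\omega_{j+1}.\label{e4}
\end{align}
\end{lem}

\begin{proof}
By definition, $c_{2j}\xi_j=\zeta_j+F_j$ and $c_{2j+1}\xi_j=\zeta_{j+1}+F_j$. In particular $c_{2j}\xi_j-c_{2j-1}\xi_{j-1}=F_j-F_{j-1}$. It follows that the right side of \eqref{e1} solves the linear system obtained by differentiating \eqref{miura}. That system has only one bounded solution.

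For \eqref{e2}, write $\sigma_j=c_{2j}-c_{2j+1}-2\sinh a$, substitute \eqref{gam}, and use the same two identities.

For \eqref{e3}, insert \eqref{e1} and the claimed formula into the time derivative of \eqref{gam}. The terms without $\xi$ or $\omega$ contribute $-e^{r_j}\nabla\gamma_j$ to the derivative of each of $c_{2j}\gamma_j$ and $c_{2j+1}\gamma_{j+1}$, so they cancel. The remaining terms cancel by the definition of $\omega$. We again conclude by uniqueness.

Finally, $c_{2j-1}\gamma_j+c_{2j+1}\gamma_{j+1}=(2A+p_j)\gamma_j-2\sinh a$, which gives \eqref{e4}.
\end{proof}

Our almost conserved quantity is
\[
\cE_a(u)=\sum_ne_n\sim\norm z^2,\qquad e_n=\bar c_n(e^{z_n}-1-z_n).
\]
By \eqref{e1} and \eqref{e2},
\begin{equation}\label{dE}
\dot e_n=d_nd_{n+1}-d_{n-1}d_n+(-1)^nd_n\xi_{\lfloor n/2\rfloor},\qquad\dot\cE_a=\sum_jF_j\nabla\gamma_j .
\end{equation}

\subsection{Short-time estimates}

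Equation \eqref{e1} has a quadratic nonlinearity, which is not perturbative on intervals of length $a^{-2}$. A second Miura map removes it. Let $c^-$ and $\xi^-$ be the sequences associated with $(r,-p)$, and set
\[
m_{2j}=\frac{c_{2j}+c^-_{2j}}{2A}-1,\qquad m_{2j+1}=\frac{c^-_{2j}-c_{2j}}{c^-_{2j}+c_{2j}} .
\]
It follows from \eqref{miura} that
\begin{equation}\label{cm}
c_n=A(1+m_n)(1-m_{n+1}),
\end{equation}
and that $c^-$ is given by the same formula with $(-1)^nm_n$ in place of $m_n$.

A direct computation shows that the vector field $\dot m_n=A(1-m_n^2)(Dm)_n$ is mapped to $\dot c_n=c_n(Dc)_n$ and $\dot c^-_n=-c^-_n(Dc^-)_n$. Now \eqref{FPU} is invariant under $(r,p)(t)\mapsto(r,-p)(-t)$. So by \eqref{e1}, these are the true equations for $c$ and $c^-$, up to terms of size $|\xi|$ and $|\xi^-|$.

The background value of $m$ is $\bar m_{2j}=\tanh a$, $\bar m_{2j+1}=0$. We define $y_n=(-1)^n(m_n-\bar m_n)$. Then $\norm y\lesssim\delta_0\sqrt a$ and
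\begin{equation}\label{yeq}
\dot y+Dy=N,\qquad|N_n|\lesssim(a^2+y_n^2)|(Dy)_n|+|\xi_{\lfloor n/2\rfloor}|+|\xi^-_{\lfloor n/2\rfloor}| .
\end{equation}

The following convention will be useful. We write $\bY$ for any function of $(t,j)$ of the form $\sum_kw_k|y_{2j+k}(t)|$, with constants $w_k\ge0$ and $\sum w_k\lesssim1$. The weights may change at each occurrence. We define $\bD$, $\bR$, $\bL$ in the same way from $Dy$, $P_Ry$, $P_Ly$, and we let $\bZ=a+\bY$. Thus $\bD+\bR+\bL\lesssim\bY$, and these classes are stable under convolution with $aK$. Since Lemma \ref{lem:linear} allows arbitrary translates, it applies to all such averages.

Let $(\Lambda y)_n=y_{n-1}+2y_n+y_{n+1}$. From \eqref{miura} and \eqref{cm} we find
\begin{equation}\label{expand}
\begin{gathered}
r_j=-(Dy)_{2j+1}+O(\bZ\bY),\qquad p_j=(Dy)_{2j}+O(\bZ\bY),\\
\sigma_j=A\,(\Lambda y-yDy)_{2j+1},\qquad c_{2j+1}=1+O(\bZ),\qquad c_{2j+1}-c_{2j-1}=O(\bD).
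\end{gathered}
\end{equation}
The first line and \eqref{H} imply
\begin{equation}\label{small}
\norm{Dy}\lesssim\eta\sqrt a,\qquad\norm y_{\ell^\infty}^2\lesssim\eta a .
\end{equation}

\begin{lem}\label{lem:short}
Suppose that \eqref{H} holds on an interval $I$ with $|I|\le a^{-2}$. Then
\[
\norm y_X\lesssim\sqrt a,\qquad\norm y_Y+\norm N_{L^1\ell^2}\lesssim\eta^{1/4}\sqrt a,\qquad\norm\omega_{L^1\ell^\infty}\lesssim1,
\]
and
\begin{equation}\label{negl}
\norm{\bZ^2\bY^2(\bD+\bZ^2)}_{L^1}+a\norm{\bR\bL\bY^2}_{L^1}\lesssim\eta^{1/4}a^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mu=a^{-1/2}\norm N_{L^1\ell^2}$. By \eqref{small}, $\norm{y_\lambda(t_0)}\lesssim\sqrt a\min(1,\eta/\lambda)$, where we use $\lambda_0\lesssim\eta$ for the lowest piece. Hence
\[
\norm y_X\lesssim(\delta_0+\mu)\sqrt a,\qquad\norm y_Y\lesssim(\eta^{1/4}+\mu)\sqrt a .
\]
By \eqref{expand}, $|F|\lesssim\bY^2\bD+\bZ^3\bY^3$, and the last term is $O(a^3)$ in $\ell^2$. So \eqref{yeq}, \eqref{small} and \eqref{l2} give
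\[
\norm N_{L^1\ell^2}+\norm F_{L^1\ell^2}\lesssim\eta\sqrt a+a^{-1}\norm y_X^2\norm y_Y .
\]
In particular $\mu\lesssim\eta+(\delta_0+\mu)^2(\eta^{1/4}+\mu)$. This also holds on initial subintervals of $I$, so by continuity $\mu\lesssim\eta^{1/4}$. Then \eqref{ker} gives $\norm\omega_{L^1\ell^\infty}\lesssim a^{-1/2}\norm F_{L^1\ell^2}\lesssim1$.

For \eqref{negl}, note that $\norm y_{L^2}\lesssim a^{-1/2}$. Lemma \ref{lem:linear} yields
\begin{gather*}
a^2\norm{\bY^2\bD}_{L^1}+\norm{\bY^4\bD}_{L^1}\lesssim\eta^{1/4}a^2,\\
a^4\norm y_{L^2}^2+\norm y_{L^6}^6+a\norm{\bR\bL}_{L^2}\norm y_{L^4}^2\lesssim a^{7/3}.
\end{gather*}
Since $a^{1/3}\le\eta^{1/4}$, the lemma follows.
\end{proof}

\subsection{Almost conservation}

The next proposition is the central estimate of the paper.

\begin{prop}\label{prop:key}
Suppose that \eqref{H} holds on an interval $J$. Let $\chi_j(t)$ satisfy $|\chi|\lesssim1$, $|\nabla\chi|\lesssim a$ and $|\dot\chi+\nabla\chi|\lesssim a^2$. Then
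\[
\Big|\int_J\sum_j\chi_jF_j\nabla\gamma_j\,dt\Big|\lesssim\eta^{1/4}a^2\,(1+a^2|J|).
\]
\end{prop}

\begin{proof}
It suffices to treat an interval $I$ with $|I|\le a^{-2}$. We call a term \emph{negligible} if it is bounded by one of the integrands in \eqref{negl}.

{\bf Step 1: Leading terms.} By \eqref{gam},
\[
c_{2j+1}\nabla\gamma_j=\sigma_j\gamma_j+2(\gamma_j-1)\sinh a .
\]
The symbol of $\Lambda-4P_R$ vanishes at $0$ and $\pi$, so $|\sigma|\lesssim\bR+\bD$. Together with \eqref{ker}, \eqref{expand} and \eqref{e3}, this gives
\begin{gather}
|\nabla\gamma|+a|\gamma-1|\lesssim\bR+\bD,\qquad|\dot\gamma+\nabla\gamma|\lesssim\bD+\bZ^2+|\omega|,\label{gbounds}\\
\nabla\gamma_j=\gamma_j(\Lambda y)_{2j+1}+2a(\gamma_j-1)+O(\bZ^2).\notag
\end{gather}
Also $F_j=-b(Dy)_{2j+1}^3+O(\bD^2\bZ\bY+\bZ^3\bY^3)$. Up to negligible terms, the integrand is therefore
\[
-b\,\chi_j\gamma_j\big(\Lambda y\,(Dy)^3\big)_{2j+1}-2b\,a\chi_j(\gamma_j-1)(Dy)_{2j+1}^3 .
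\]
For a smooth function $s$ on $\T^k$, write
\[
[s]_j=\int_{\T^k}s(\theta)\,e^{i(2j+1)\Sigma}\prod_l\hat y(\theta_l)\frac{d\theta_l}{2\pi}.
\]
After symmetrization, we must estimate $\int_I\sum_j\psi_k[s_k]$ for $k=3,4$, where
\[
\psi_4=\chi\gamma,\qquad\psi_3=a\chi(\gamma-1).
\]
By \eqref{gbounds} and the assumptions on $\chi$,
\begin{equation}\label{psi}
\begin{gathered}
|\psi_k|\lesssim a^{4-k},\qquad|\dot\psi_k+\nabla\psi_k|\lesssim a^{4-k}(\bD+\bZ^2+|\omega|),\\
|\nabla\psi_4|\lesssim\bZ,\qquad|\nabla\psi_3|\lesssim a(\bR+\bD).
\end{gathered}
\end{equation}

{\bf Step 2: Null forms.} We expand $s_k$ by Lemma \ref{lem:symbol}. Write $\nu_P$ as a combination of the $\sin\theta_l$, and expand the coefficients in Fourier series. Then $[\nu_PQ_P]$ is an absolutely convergent sum of products $Q(f^1,f^2)Q(f^3,f^4)$. One of the $f^l$ is a translate of $Dy$, and the others are translates of $y$. By \eqref{l4}, the contribution of these terms is $\lesssim\norm y_X^3\norm y_Y\lesssim\eta^{1/4}a^2$.

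{\bf Step 3: Total derivatives.} We drop the index $k$. By \eqref{yeq}, $[-2i\Omega\alpha]$ equals $\partial_t[\alpha]$, up to terms in which one factor $y$ is replaced by $N$. Moreover $[(1-e^{-2i\Sigma})\beta]_j=[\beta]_j-[\beta]_{j-1}$. We integrate by parts in $t$ and sum by parts in $j$. Apart from the terms with $N$ and the boundary terms, we are left with
\begin{equation}\label{left}
-\int_I\sum_j\Big((\dot\psi+\nabla\psi)[\alpha]+\nabla\psi\,[\beta-\alpha]\Big)\,dt .
\end{equation}
The boundary terms, the terms with $N$, and the contribution of $\omega$ to \eqref{left} are together at most a constant times
\[
a^{4-k}\norm y_{L^\infty}^{k-2}\sqrt a\,\Big(\sqrt a+\norm N_{L^1\ell^2}+\sqrt a\,\norm\omega_{L^1\ell^\infty}\Big)\lesssim\eta^{1/2}a^2,
\]
by \eqref{small} and Lemma \ref{lem:short}.

Since $|[\alpha]|\lesssim\bY^k$, the rest of the first term in \eqref{left} is bounded by $a^{4-k}(\bD+\bZ^2)\bY^k$, which is negligible. For the second term, the corner conditions in Lemma \ref{lem:symbol} give
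\[
|[\beta_4-\alpha_4]|\lesssim\bD\bY^3,\qquad|[\beta_3-\alpha_3]|\lesssim\bD\bY^2+\bL^3 .
\]
By \eqref{psi}, the resulting products are bounded by $\bZ\bD\bY^3+a\bR\bL^3$. They are also negligible.
\end{proof}

Taking $\chi=1$ and using \eqref{dE}, we obtain
\begin{equation}\label{almost}
|\cE_a(u(t))-\cE_a(u(0))|\lesssim\eta^{1/4}a^2(1+a^2|t|)
\end{equation}
for as long as \eqref{H} holds.

\subsection{Proof of Theorem \ref{thm:bounds}}

{\bf Step 1.} Let $a=h$. The second condition in \eqref{H} holds for all times, by \eqref{norms} and conservation of energy. While the first one holds, we apply \eqref{almost} to $u$ and to $(r,-p)(-t)$. This gives
\[
\norm{u(t)}_{-1,h}^2\lesssim\norm{u(0)}_{-1,h}^2+\eta^{1/4}(1+T)h\qquad\text{for }|t|\le T/h^3 .
\]
The right side is $O(\delta^{1/4}h)$. If $\delta$ is small compared to $\delta_0$, a continuity argument shows that \eqref{H} holds on the whole interval. This proves \eqref{apriori}.

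{\bf Step 2.} By symmetry it suffices to prove \eqref{smoothing} with the upper sign. Let
\[
\chi_n=\arctan\big(h(\tfrac n2-t)\big),\qquad w_n=\big(1+h^2(\tfrac n2-t)^2\big)^{-1}.
\]
In sums over $j$ we write $w$ for $w_{2j}$. For any $a\ge h$ we have $K*w\lesssim a^{-1}w$. Under \eqref{H}, also $(a+|\sigma|)|F|\lesssim\eta ar^2$. So \eqref{ker} gives
\begin{equation}\label{wt}
\sum_jw\big(|\zeta|+|\xi|+a|\omega|\big)\lesssim\eta\sum_jwr^2 .
\end{equation}
We have $\dot\chi_n=-(D\chi)_n+O(h^3)$ and $\chi_{n+1}-\chi_n\sim hw_n$. From \eqref{dE}, \eqref{e2} and \eqref{wt},
\begin{multline}\label{kato}
\frac d{dt}\sum_n\chi_ne_n=-\sum_n(\chi_{n+1}-\chi_n)(e_n+e_{n+1}+d_nd_{n+1})\\
+\sum_j\chi_{2j}F_j\nabla\gamma_j+O\Big(h^4+\eta h\sum_jwr^2\Big).
\end{multline}

Let $S_n=d_n+d_{n+1}$, and let $|d|$ stand for the sum of the neighboring $|d_n|$. We use $e_n=d_n^2/(2\bar c_n)-d_n^3/(3\bar c_n^2)+O(d_n^4)$ and $\bar c_n\bar c_{n+1}=1$ to find
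\begin{align*}
e_n+e_{n+1}+d_nd_{n+1}&=\tfrac12\big(\bar c_n^{-1/2}d_n+\bar c_{n+1}^{-1/2}d_{n+1}\big)^2-\tfrac13(d_n^3+d_{n+1}^3)+O(h|d|^3+|d|^4)\\
&\ge\tfrac14S_n^2-C(h^2|d|^2+|d|^4).
\end{align*}
In the last step we used that $S_n$ divides $d_n^3+d_{n+1}^3$. By \eqref{miura}, $p_j=S_{2j-1}$ and $r_j=S_{2j}+O(h|d|+|d|^2)$. Since $\norm d^2\lesssim h$,
\[
\sup_nw_nd_n^2\le\sum_n|w_{n+1}d_{n+1}^2-w_nd_n^2|\lesssim h^{1/2}\norm{w^{1/2}S}+h^2 .
\]
Hence $\sum w_n(h^2|d|^2+|d|^4)\le\epsilon\sum w_nS_n^2+C_\epsilon h^3$ for any $\epsilon>0$.

It follows that the first sum in \eqref{kato}, with its sign, is at most $-ch\sum_jw(r^2+p^2)+Ch^4$ for some $c>0$. This absorbs the error term containing $\eta$. We integrate in time, and use $|\sum\chi_ne_n|\lesssim h$ and Proposition \ref{prop:key}. This gives \eqref{smoothing}.\qed

\section{Continuum limit}

\subsection{General strategy}

We will extract a limit of $q_h^+$, show that its Green's function solves the correct equation, and conclude by uniqueness. We begin with some standard facts; see \cite{BK,KV}.

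The Miura map $M_\kappa(v)=v'+2\kappa v+v^2$ is injective on $L^2(\R)$ for $\kappa>0$. Indeed, the difference of two preimages solves a linear ODE whose nonzero solutions grow at $-\infty$. By contraction there is $\delta_1>0$ such that, for $\norm q_{H^{-1}}\le\delta_1$ and $\kappa\ge1$, the preimage $v_\kappa=v_\kappa(q)$ exists. It is Lipschitz in $q$, continuous in $\kappa$, and satisfies $\norm{v_\kappa}_{L^2}\sim\norm q_{H^{-1}_\kappa}$. We may assume that $\delta_0\ll\delta_1$. The diagonal Green's function of $-\partial_x^2+q+\kappa^2$ is
\begin{equation}\label{green}
g_\kappa(x)=\int_x^\infty\exp\Big(-2\int_x^{\tilde x}(\kappa+v_\kappa)\Big)d\tilde x,\qquad\text{so that}\quad g_\kappa'=2(\kappa+v_\kappa)g_\kappa-1 .
\end{equation}
It is bounded above and below, and it determines $v_\kappa$ and $q$.

If $q$ is a Schwartz solution of \eqref{KdV}, then $v_\kappa$ solves the Gardner equation
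\begin{equation}\label{gardner}
\partial_\tau v=(-v''+2v^3+6\kappa v^2)',
\end{equation}
and both $\pm v_\kappa'+2\kappa v_\kappa+v_\kappa^2$ solve \eqref{KdV}. Moreover,
\begin{equation}\label{geq}
\partial_\tau g_\kappa=\cA_\kappa(q):=2g_\kappa'''-6(qg_\kappa)'-12\kappa^2g_\kappa' .
\end{equation}
Equation \eqref{gardner} conserves $\norm{v_\kappa}_{L^2}$. By continuity, so does $\Phi$ on small data in $H^{-1}$.

Let $\varepsilon:[1,\infty)\to[0,\infty)$ be such that $\varepsilon(1)$ is small compared to $\delta_1$ and $\varepsilon(\kappa)\to0$ as $\kappa\to\infty$. We equip the set
\[
\cQ=\big\{q:\ \norm q_{H^{-1}}\le\delta_1,\ \ \norm{v_\kappa(q)}_{L^2}\le\varepsilon(\kappa)\text{ for all }\kappa\ge1\big\}
\]
with the weak topology of $H^{-1}$.

\begin{lem}\label{lem:compact}
Suppose that $q_n\rightharpoonup q$ in the ball $\norm\cdot_{H^{-1}}\le\delta_1$, and that $\limsup_n\norm{v_\kappa(q_n)}_{L^2}\le\varepsilon(\kappa)$ for all $\kappa\ge1$. Then $q\in\cQ$, and $q_n$, $v_\kappa(q_n)$, $g_\kappa(q_n)$ converge to $q$, $v_\kappa(q)$, $g_\kappa(q)$ in $H^{-1}_\loc$, $L^2_\loc$, $H^1_\loc$ respectively. In particular, $\cQ$ is compact and metrizable, and $g_1$ is a homeomorphism of $\cQ$ onto its image in $\mathcal D'(\R)$.
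\end{lem}

\begin{proof}
We have $v_\kappa=(\partial_x+2\kappa)^{-1}(q-v_\kappa^2)$. So the part of $v_\kappa(q_n)$ at frequencies above $R$ is $O(\norm{q_n}_{H^{-1}_R}+R^{-1/2})$ in $L^2$. By assumption this is small for large $R$ and $n$, so $v_\kappa(q_n)$ is precompact in $L^2_\loc$. Any limit $v$ satisfies $M_\kappa(v)=q$, and hence equals $v_\kappa(q)$. The other claims follow from \eqref{green} and lower semicontinuity of the norm.
\end{proof}

We say that a continuous curve $q:[0,T]\to\cQ$ is \emph{admissible} if $q\in L^2([0,T];L^2_\loc)$ and \eqref{geq} holds in the sense of distributions for every $\kappa\ge1$.

\begin{prop}\label{prop:unique}
If $q$ is admissible, then $q(\tau)=\Phi_\tau q(0)$.
\end{prop}

Uniqueness theorems of this kind are due to Klaus, Koch and Liu \cite{KKL} and, without any smoothing assumption, to Ouyang \cite{O}. We give a short proof of the version we need in Section \ref{sec:unique}.

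\subsection{Interpolation}

We now compare the discrete and continuous Miura maps.

\begin{lem}\label{lem:interp}
Fix $\kappa\ge1$ and let $a=\kappa h$. Suppose that $\norm u_{-1,h}\le\delta_0\sqrt h$ and $\norm u\le2\eta\sqrt h$, and let $q=\Ih(p-r)$. Then, as $h,\eta\to0$ and uniformly in $u$,
\[
h^{-1}\cE_a(u)=\norm{v_\kappa(q)}_{L^2}^2+o(1),\qquad\sup_j|\gamma_j-2\kappa g_\kappa(hj)|=o(1).
\]
\end{lem}

\begin{proof}
Let $v$ be the step function equal to $z_{2j}/h$ on $[hj,h(j+1))$. Since $z_{2j+1}=r_j-z_{2j}$, we have $h^{-1}\cE_a=\norm v_{L^2}^2+o(1)$.

By \eqref{ric}, $\norm{v-v(\cdot-h)}_{L^2}=o(1)$. So $\tilde v(x)=h^{-1}\int_{x-h}^xv$ differs from $v$ by $o(1)$ in $L^2$. Dividing \eqref{ric} by $h^2$ gives
\[
\tilde v'+2\kappa v+v^2=q+o(1)\qquad\text{in }H^{-1}.
\]
Here the errors from the terms with $E$ are $o(1)$ in $L^1$, and the error from replacing $e^{-a}r_{j-1}$ by $r_j$ is $O(h\norm{\Ih r}_{L^2})=O(\eta)$ in $H^{-1}$. Thus $M_\kappa(v)=q+o(1)$, and so $v=v_\kappa(q)+o(1)$ in $L^2$. This proves the first claim.

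For the second, we solve \eqref{gam}:
\[
\gamma_j=2\sinh a\sum_{k\ge j}c_{2k}^{-1}\exp\Big(-2\int_{hj}^{hk}(\kappa+v)\,dx+\sum_{i=j}^{k-1}r_i\Big).
\]
The inner sum is at most $2\eta\sqrt{h(k-j)}$ in size, and $c_{2k}=1+o(1)$. So this is a Riemann sum for $2\kappa$ times the integral in \eqref{green}. The integrand is uniformly continuous and decays exponentially, uniformly in $u$.
\end{proof}

\subsection{Main argument}

We now prove Theorem \ref{thm:main}.

{\bf Step 1: Reductions.} Replacing $h$ by $Lh$ replaces $q_h^\pm$ by $L^{-2}q_h^\pm(\tau/L^3,x/L)$. This is the scaling symmetry of \eqref{KdV}. For large $L$ it makes $q_0^\pm$ as small as we wish in $H^{-1}$, so we assume that they are small.

By \eqref{norms} with $\kappa=1/h$, we have $h\norm{\Ih u(0)}_{L^2}\sim\norm{\Ih u(0)}_{H^{-1}_{1/h}}$. This tends to zero because the data converge in $H^{-1}$. Hence the solutions are global for small $h$, and Theorem \ref{thm:bounds} applies on any fixed interval of $\tau$, with
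\[
\eta=h^{1/4}+h\norm{\Ih u(0)}_{L^2}\to0 .
\]
In particular \eqref{H} holds with $a=\kappa h$, for any fixed $\kappa\ge1$ and small $h$.

The symmetry $(r,p)(t)\mapsto(r,-p)(-t)$ exchanges $q_h^+(\tau)$ and $q_h^-(-\tau)$. The symmetry $(r_j,p_j)(t)\mapsto(r_{-j},p_{1-j})(-t)$ maps $q_h^+(\tau,x)$ to $q_h^+(-\tau,-x)$, up to $O(\eta)$ in $H^{-1}$. It is therefore enough to treat $q_h:=q_h^+$ for $0\le\tau\le T$. We write $q_0=q_0^+$, and define $\cQ$ using $\varepsilon(\kappa)=\norm{v_\kappa(q_0)}_{L^2}$. By \eqref{almost} and Lemma \ref{lem:interp},
\begin{equation}\label{cons}
\sup_{0\le\tau\le T}\big|\norm{v_\kappa(q_h(\tau))}_{L^2}-\varepsilon(\kappa)\big|\to0\qquad\text{for every }\kappa\ge1 .
\end{equation}

{\bf Step 2: The equation.} Let $P_h(\tau,x)=\Ih p(t)(x+ht)$, and define $R_h$ from $r$ in the same way. By \eqref{smoothing}, both are bounded in $L^2([0,T];L^2_\loc)$.

Fix $\kappa\ge1$ and $\varphi\in C_c^\infty(\R)$. Let $x_j=h(j-t)$, and recall that $A=1+\frac12\kappa^2h^2+O(h^4)$. We multiply \eqref{e4} by $\varphi(x_j+\frac h2)$, sum by parts, and expand around $x_j$. The terms of order $h^{-2}$ cancel, and we obtain
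\begin{multline*}
\frac d{d\tau}\,\frac h2\sum_j\varphi(x_j+\tfrac h2)(\gamma_j+\gamma_{j+1})
=h\sum_j\gamma_j\big(-2\varphi'''+12\kappa^2\varphi'+12h^{-2}p_j\varphi'\big)(x_j)\\
+O\Big(h^2+h\sum_jw|p|+h^{-2}\sum_jw|\omega|\Big).
\end{multline*}
By \eqref{wt} and \eqref{smoothing}, the integral of the error over $[0,T]$ is $O(h^2+\eta)$. With Lemma \ref{lem:interp}, this shows that $g=g_\kappa(q_h(\tau))$ satisfies
\begin{equation}\label{approx}
\int g\varphi\,dx\,\Big|_0^\tau=\int_0^\tau\!\!\int g\,\big(-2\varphi'''+12\kappa^2\varphi'+12P_h\varphi'\big)\,dx\,d\tau'+o(1),
\end{equation}
uniformly for $\tau\in[0,T]$.

{\bf Step 3: Compactness.} By \eqref{approx}, the function $\int g_1(q_h(\tau))\varphi\,dx$ is within $o(1)$ of a uniformly H\"older function of $\tau$. Along a subsequence of any sequence $h\to0$, these functions converge uniformly for every $\varphi$. Since $g_1$ determines $q$, it follows from \eqref{cons} and Lemma \ref{lem:compact} that there is a continuous curve $q:[0,T]\to\cQ$ with
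\[
q_h(\tau_h)\rightharpoonup q(\tau)\qquad\text{whenever }\tau_h\to\tau .
\]
In particular $q(0)=q_0$, and $g_\kappa(q_h)\to g_\kappa(q)$ locally uniformly for every $\kappa$.

We may assume that $P_h\rightharpoonup P$ and $R_h\rightharpoonup R$ in $L^2([0,T];L^2_\loc)$. Then $q=P-R$ belongs to this space. The first equation in \eqref{FPU} reads
\[
\frac{h^2}{24}\partial_\tau R_h=\partial_xR_h+\frac{P_h(\cdot+h)-P_h}h .
\]
So $\partial_x(R+P)=0$. Since $R+P\in L^\infty H^{-1}$, it vanishes, and $q=2P$. Passing to the limit in \eqref{approx} gives \eqref{geq}. Thus $q$ is admissible, and $q(\tau)=\Phi_\tau q_0$ by Proposition \ref{prop:unique}.

{\bf Step 4: Strong convergence.} Let $\tau_h\to\tau$. By Lemma \ref{lem:compact}, $v_1(q_h(\tau_h))$ converges weakly in $L^2$ to $v_1(\Phi_\tau q_0)$. By \eqref{cons}, its norm converges to $\varepsilon(1)=\norm{v_1(\Phi_\tau q_0)}_{L^2}$. The convergence is therefore strong. Applying $M_1$ gives $q_h(\tau_h)\to\Phi_\tau q_0$ in $H^{-1}(\R)$. Since the sequences $h$ and $\tau_h$ were arbitrary, the theorem follows.\qed

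\subsection{Proof of Proposition \ref{prop:unique}}\label{sec:unique}

We follow the commuting flows strategy of \cite{KV}, with the flows replaced by iterates of a Darboux transformation. The idea that such transformations discretize integrable equations is classical \cite{LB}.

{\bf Step 1: The Darboux transformation.} For $\kappa>1$ let $W=\kappa+v_\kappa(q)$ and $\tilde q=q-2W'$. Let $\vk\ge1$ with $\vk\ne\kappa$, and write $g=g_\vk(q)$ and $\tilde g=g_\vk(\tilde q)$. We claim that
\begin{equation}\label{darboux}
\norm{v_\vk(\tilde q)}_{L^2}=\norm{v_\vk(q)}_{L^2},\qquad\tilde g=g+\frac{\frac12g''-(Wg)'}{\kappa^2-\vk^2}.
\end{equation}
By density we may assume that $q$ is a Schwartz function.

The function $\varpi=\vk+v_\vk(q)-W$ tends to $\vk-\kappa$ at both ends of the line. It satisfies $\varpi'=\vk^2-\kappa^2\neq0$ at any zero, so it has no zeros. A computation shows that $M_\vk(v_\vk(q)+\varpi'/\varpi)=\tilde q$. Thus neither $\int v_\vk$ nor $\int q$ changes under the transformation. Since $\int v_\vk^2=\int q-2\vk\int v_\vk$, the first identity follows. The case $\vk=1$ also shows that $\tilde q$ is small in $H^{-1}$.

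Next write $g=\psi_+\psi_-$, where $\psi_\pm$ are solutions of $\psi''=(q+\vk^2)\psi$ that decay at opposite ends and have Wronskian one. The functions $\psi_\pm'-W\psi_\pm$ are such solutions for $\tilde q$, with Wronskian $\kappa^2-\vk^2$. We expand their product, using $\psi_+'\psi_-'=\frac12g''-(q+\vk^2)g$ and $q=W'+W^2-\kappa^2$. This gives the second identity.

By continuity, the first identity also holds for $\vk=\kappa$. Together with Lemma \ref{lem:compact}, this shows that
\[
\cB_\kappa q:=\tilde q(\cdot+1/\kappa)
\]
defines a continuous map $\cQ\to\cQ$.

{\bf Step 2: $\cB_\kappa$ preserves admissibility.} Let $q$ be admissible. The equation $v_\vk'=q-2\vk v_\vk-v_\vk^2$ gives first $v_\vk\in L^2L^\infty_\loc$ and then $v_\vk\in L^2H^1_\loc$. So $\tilde q\in L^2L^2_\loc$. By \eqref{green} and \eqref{geq}, for every $\vk\ge1$,
\[
g_\vk\in CH^1_\loc\cap L^2H^2_\loc,\qquad\partial_\tau g_\vk\in L^2H^{-1}_\loc .
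\]
Mollifying in time, we may apply the chain rule to $W=\frac1{2g_\kappa}+\frac12(\log g_\kappa)'$. This gives
\[
\partial_\tau W=-\frac{\cA_\kappa(q)}{2g_\kappa^2}+\Big(\frac{\cA_\kappa(q)}{2g_\kappa}\Big)'\in L^2H^{-2}_\loc .
\]
In the same way, $\partial_\tau(Wg)=g\,\partial_\tau W+W\cA_\vk(q)$ in $L^1H^{-2}_\loc$. Differentiating \eqref{darboux}, we find $\partial_\tau\tilde g=\mathcal R(q(\tau))$. Here $\mathcal R$ is a fixed map into $\mathcal D'(\R)$, continuous in the topology of $H^{-1}\cap L^2_\loc$.

For Schwartz $q$ we have $\mathcal R(q)=\cA_\vk(\tilde q)$, because $q\mapsto\tilde q$ maps Schwartz solutions of \eqref{KdV} to solutions. By density this identity holds for $q(\tau)$ at almost every $\tau$. So $\tilde q$ satisfies \eqref{geq} for $\vk\ne\kappa$, and by continuity for $\vk=\kappa$.

{\bf Step 3: Consistency.} Fix $\varphi\in C_c^\infty(\R)$. With $g=g_1(q)$, let
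\[
G(q)=\int g\varphi\,dx,\qquad G^\sharp(q)=\langle\cA_1(q),\varphi\rangle=\int g\,(-2\varphi'''+12\varphi'+6q\varphi')\,dx .
\]
Both are continuous on $\cQ$ by Lemma \ref{lem:compact}. Let $\varphi_\kappa=\varphi(\cdot-1/\kappa)$. By \eqref{darboux},
\[
G(\cB_\kappa q)=\int g\,\Big(\varphi_\kappa+\frac{\frac12\varphi_\kappa''+\kappa\varphi_\kappa'+v_\kappa\varphi_\kappa'}{\kappa^2-1}\Big)\,dx .
\]
The terms without $v_\kappa$ in the parenthesis equal $\varphi+\kappa^{-3}(\varphi'-\frac16\varphi''')+O(\kappa^{-4})$. Also $2\kappa v_\kappa-q=-v_\kappa'-v_\kappa^2$ is $O(\varepsilon(\kappa))$ in $H^{-1}$. Setting $\Delta=1/(12\kappa^3)$, we conclude that
\begin{equation}\label{consist}
G(\cB_\kappa q)=G(q)+\Delta\,G^\sharp(q)+o(\Delta)\qquad\text{as }\kappa\to\infty,\text{ uniformly on }\cQ .
\end{equation}

{\bf Step 4: Conclusion.} By \eqref{geq}, the pairing of $g_1(q(\tau))$ with any test function is Lipschitz in $\tau$, uniformly over admissible curves. By Lemma \ref{lem:compact}, these curves form an equicontinuous family in the compact space $\cQ$. So $G(q(s+\Delta))=G(q(s))+\Delta G^\sharp(q(s))+o(\Delta)$. With \eqref{consist}, this gives
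\[
G(\cB_\kappa q(s))-G(q(s+\Delta))=o(\Delta),
\]
uniformly in $s$ and over all admissible curves.

Fix $\tau>0$, and for large $n$ choose $\kappa$ so that $n\Delta=\tau$. We apply the last estimate to the admissible curve $\cB_\kappa^kq$ at $s=\tau-(k+1)\Delta$, and sum over $0\le k<n$. The sum telescopes, and we obtain
\begin{equation}\label{formula}
G(q(\tau))=G(\cB_\kappa^nq(0))+o(1)\qquad\text{as }n\to\infty,
\end{equation}
uniformly over admissible curves.

Now take Schwartz functions $f_l\to q(0)$ in $H^{-1}$. They form a precompact set, so we may enlarge $\varepsilon$ in such a way that all $f_l$ lie in $\cQ$. Then each $\Phi_\tau f_l$ is admissible. We apply \eqref{formula} to these curves and let $l\to\infty$, using the continuity of $\Phi$ and $\cB_\kappa$. This shows that \eqref{formula} also holds with $G(\Phi_\tau q(0))$ on the left. Hence $G(q(\tau))=G(\Phi_\tau q(0))$ for every $\varphi$, and $q(\tau)=\Phi_\tau q(0)$.\qed

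\subsection{Proof of Proposition \ref{prop:sharp}}

We use the construction of \cite{M}. Let $\psi\in C_c^\infty(\R)$ be small and nonzero. Then $f_n=M_1(\psi\cos nx)$ is small in $H^{-1}$, and converges to $f=\psi^2/2$ in $H^s$.

The functions $v^n=v_1(\Phi_\tau f_n)$ solve \eqref{gardner} and are bounded in $L^\infty L^2$. By Kato's smoothing estimate for \eqref{gardner} (see \cite{BK}), they are bounded in $L^2_\loc H^1_\loc$. By the Aubin--Lions lemma, a subsequence converges in $L^2_\loc(\R^2)$, and weakly in $L^2(\R)$ at each time. The limit $v$ is weakly continuous in time, with $v(0)=0$. Thus $\Phi_\tau f_n\to M_1(v)$ in the sense of distributions.

Suppose that $M_1(v)=\Phi_\tau f$ on some interval $(0,T)$. Injectivity of $M_1$ then gives $v(\tau)=v_1(\Phi_\tau f)$ there. Letting $\tau\to0$, we get $f=0$, which is false.

Finally, apply Theorem \ref{thm:main} and Remark \ref{rk:data} to each pair $(f_n,0)$. We obtain $h_n\le1/n$ and lattice solutions whose profiles are within $1/n$ of $(\Phi_\tau f_n,0)$ in $C([0,n];H^{-1})$. These solutions have the required properties.\qed

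\end{document}
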